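\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\nats}{\mathbb{N}}
\newcommand{\Baire}{\nats^\nats}
\newcommand{\baire}{\nats^{<\nats}}
\newcommand{\CBaire}{\mathsf{C}_{\Baire}}
\newcommand{\findis}[1]{\mathsf{IS\text{-}Copy}_{#1}}
\newcommand{\finds}[1]{\mathsf{S\text{-}Copy}_{#1}}
\newcommand{\isub}{\subseteq_{\mathbf{is}}}
\newcommand{\leW}{\leq_{\mathrm{W}}}
\newcommand{\lesW}{\leq_{\mathrm{sW}}}
\newcommand{\eqsW}{\equiv_{\mathrm{sW}}}
\newcommand{\pair}[1]{\langle #1\rangle}
\newcommand{\Gr}{\mathbf{Gr}}
\newcommand{\EGr}{\mathbf{EGr}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{open}[theorem]{Question}

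\title{Induced copies of infinite graphs and Weihrauch degrees:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fix a countably infinite graph $G$. Cipriani and Pauly proved that deciding whether a given graph has an induced subgraph isomorphic to $G$ is $\Sigma^1_1$-complete, and that finding such a subgraph is Weihrauch equivalent to closed choice on Baire space, in general relative to an oracle. We give short proofs of both statements, based on a single graph and its complement. Our argument needs no oracle when $G$ is hyperarithmetical, which answers one of their questions.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns two computational tasks attached to a fixed infinite graph $G$. The \emph{decision problem} asks whether an input graph $H$ has an induced subgraph isomorphic to $G$, in symbols $G\isub H$. The \emph{search problem} $\findis{G}$ asks for such a subgraph, under the promise that there is one. A solution is only a subgraph: it does not come with an isomorphism to $G$.

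Continuing work of Hirst and Lempp \cite{HL}, BeMent, Hirst and Wallace \cite{BHW} classified the decision problem for finite graphs and for some infinite ones, such as the ray. Cipriani and Pauly \cite{CP} then discovered that all infinite graphs behave alike: the decision problem is as hard as recognizing an ill-founded tree, and the search problem is as hard as the problem $\CBaire$ of finding a path through one. We prove their theorem in the following, somewhat stronger, form.

\begin{theorem}\label{main}
Let $G$ be an infinite graph, and let input and output graphs be given either by characteristic functions or by enumerations.
\begin{enumerate}
\item[(a)] The set $\{H: G\isub H\}$ is $\mathbf{\Sigma}^1_1$-complete. If $G$ is hyperarithmetical, it is $\Sigma^1_1$-complete under effective Wadge reducibility.
\item[(b)] $\findis{G}\eqsW\CBaire$ relative to $G$. If $G$ is hyperarithmetical, this holds with no oracle.
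\end{enumerate}
\end{theorem}

Part (a), with ``c.e.'' in place of ``hyperarithmetical'', is the induced subgraph content of \cite[Theorems 3.6, 3.7 and 3.14]{CP}; all numbers refer to the arXiv version. Part (b) contains every case of \cite[Theorem 4.5]{CP}, as Table~\ref{summary} shows, and gives a positive answer to \cite[Question 5.3]{CP}.

\begin{table}[ht]
\centering\small
\begin{tabular}{|l|l|l|}\hline
Infinite graph $G$ & Oracle in \cite{CP} & Oracle here\\ \hline
arbitrary & some oracle & $G$\\ \hline
c.e., finitely many vertices of finite degree & none$^*$ & none\\ \hline
c.e., finitely many vertices of infinite degree & none & none\\ \hline
c.e., infinitely many vertices of each kind & a bound on degrees$^*$ & none\\ \hline
\end{tabular}
\caption{The equivalence of $\findis{G}$ and $\CBaire$. In the starred cases, \cite{CP} assumes that $G$ is computable or that the input is given by an enumeration.}
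\label{summary}
\end{table}

The proof in \cite{CP} lays out $G$ along the branches of a tree in two different ways, and uses a finite injury construction to handle c.e.\ graphs. For the search problem it then gives three decoding arguments, one for each of the last three rows of the table. We keep the first of their constructions, but lay out the Rado graph \cite{Rado} instead of $G$. The second construction becomes the complement of the first, finite injury is no longer needed, and part (a) takes a few lines.

For part (b) we use one decoding argument. Its starting point, certifying a node of the tree by counting its extensions in the copy of $G$, comes from \cite[Lemmas 4.8 and 4.9]{CP}. We add two observations. First, in $G$ or in its complement, large finite sets have large boundaries, and this is all that the counting requires. Second, the number up to which we have to count can be stored in the path that is being decoded, one step before it is needed. Trees whose paths dominate a prescribed hyperarithmetical function are a standard tool; it is this one-step shift that removes the oracle.

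In \S\ref{background} we fix notation and prove the routine upper bounds. We prove part (a) in \S\ref{deciding} and part (b) in \S\ref{searching}, where we also determine exactly when the oracle can be dropped. The proofs use no result of \cite{CP}; they rely only on Ramsey's theorem for pairs and on the normal form for $\Sigma^1_1$ relations.

\section{Background}\label{background}

\subsection{Strings, graphs and trees}

We identify strings $\sigma\in\baire$ with natural numbers by a computable bijection. We write $|\sigma|$ for the length of $\sigma$, $\sigma i$ for $\sigma$ followed by the number $i$, and $f[n]$ for the first $n$ values of $f\in\Baire$. Every string counts as a prefix and as an extension of itself, and two strings are \emph{comparable} if one is a prefix of the other. A \emph{tree} is a nonempty set $T\subseteq\baire$ closed under prefixes, given by its characteristic function. Its set of infinite paths is $[T]$, and $T$ is \emph{ill-founded} if $[T]\neq\emptyset$. We fix a computable pairing bijection with $\pair{a,c}\geq a,c$, and apply it pointwise to elements of $\Baire$.

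Graphs are simple and undirected, and their vertex sets are nonempty subsets of $\nats$. A \emph{copy} of $G$ is a graph isomorphic to $G$. The complement $\overline{G}$ has the same vertices as $G$, two distinct vertices being adjacent in $\overline G$ exactly when they are not adjacent in $G$.

\subsection{Wadge and Weihrauch reducibility}

A set $B\subseteq\Baire$ is \emph{$\Sigma^1_1$-hard} if every $\Sigma^1_1$ subset of $\Baire$ is the preimage of $B$ under a computable function, and \emph{$\Sigma^1_1$-complete} if it is also $\Sigma^1_1$. The boldface notions are defined in the same way, with analytic sets and continuous functions.

For problems $f$ and $g$, we have $f\lesW g$ if there are computable $\Phi$ and $\Psi$ such that $\Phi$ turns every name $p$ of an $f$-instance into a name of a $g$-instance, and $\Psi$ turns every name of a solution of the latter into a name of a solution of the former. If $\Psi$ may also read $p$, we write $f\leW g$; see \cite{BGP}. The problem $\CBaire$ takes an ill-founded tree $T$ and returns an element of $[T]$.

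We use Kleene's normal form in the following version, which relativizes to any oracle (see \cite[\S4A]{Mos}).

\begin{theorem}\label{normalform}
For every $\Sigma^1_1$ relation $P\subseteq\Baire\times\Baire$ there is a computable map $p\mapsto S_p$ from $\Baire$ to trees such that
\[P(p,q)\iff(\exists w)(\pair{q,w}\in[S_p]).\]
In particular, every $\Sigma^1_1$ set has the form $\{p: S_p\text{ is ill-founded}\}$ for such a map.
\end{theorem}

\subsection{Names of graphs}

As in \cite{CP}, a $\Gr$-name of a graph is the characteristic function of its vertices and edges, and an $\EGr$-name is an enumeration of them. A $\Gr$-name uniformly computes an $\EGr$-name. In both cases the set of names is arithmetical, and being a vertex or an edge is $\Sigma^0_1$ in the name. Sets of graphs are identified with sets of names.

The problem $\findis{G}$ has four versions, according to the names used for inputs and outputs. So does $\finds{G}$, its analogue for subgraphs that need not be induced. Every statement below applies to all four.

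We say that $G$ is \emph{of $\Sigma^1_1$ type} if the set of names of copies of $G$ is $\Sigma^1_1$. This does not depend on the kind of names, and it passes from $G$ to $\overline G$, since naming the same graph and naming the complement are arithmetical relations. By quantifying over isomorphisms, we see that every hyperarithmetical graph, in particular every c.e.\ graph, is of $\Sigma^1_1$ type, and that every graph $G$ is of $\Sigma^1_1$ type relative to $G$.

\begin{proposition}\label{upper}
If $G$ is of $\Sigma^1_1$ type, then $\{H:G\isub H\}$ is $\Sigma^1_1$, and $\findis{G},\finds{G}\lesW\CBaire$.
\end{proposition}

\begin{proof}
Let $P(p,q)$ say that $p$ names a graph and $q$ names a copy of $G$ which is an induced subgraph of it. This relation is $\Sigma^1_1$, hence so is $(\exists q)P(p,q)$. If $p$ names an instance of $\findis{G}$, the tree $S_p$ of Theorem~\ref{normalform} is ill-founded, and the first component of any of its paths names a solution. For $\finds{G}$, omit the word ``induced''.
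\end{proof}

\section{Deciding the induced subgraph problem}\label{deciding}

Given a tree $T$, let $H_T$ be the graph with vertex set $T$ whose edges are the pairs $\{\sigma,\tau\}$ such that
\[\sigma\text{ is a proper prefix of }\tau\quad\text{and}\quad 2^{|\sigma|}\text{ occurs in the binary expansion of }|\tau|.\]
The $\Gr$-names of $H_T$ and $\overline{H_T}$ are uniformly computable from $T$. We need just two properties of $H_T$. One is that \emph{adjacent vertices are comparable}. The other is the universality of the Rado graph \cite{Rado}, a copy of which lies on every path.

\begin{lemma}\label{universal}
If $T$ is ill-founded, then $G\isub H_T$ and $G\isub\overline{H_T}$ for every infinite graph $G$.
\end{lemma}

\begin{proof}
Let $f\in[T]$ and list the vertices of $G$ as $v_0,v_1,\dots$. Put $n_0=0$ and, for $k>0$,
\[n_k=2^{n_{k-1}+1}+\sum\{2^{n_i}: i<k\text{ and }v_i\text{ is adjacent to }v_k\}.\]
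The $n_k$ increase, and for $i<k$ the power $2^{n_i}$ occurs in $n_k$ exactly when $v_i$ and $v_k$ are adjacent. So $v_k\mapsto f[n_k]$ witnesses $G\isub H_T$. Likewise $\overline G\isub H_T$, that is, $G\isub\overline{H_T}$.
\end{proof}

\begin{theorem}\label{decision}
For every infinite graph $G$, the set $\{H:G\isub H\}$ is $\Sigma^1_1$-hard and $\mathbf{\Sigma}^1_1$-hard.
\end{theorem}

\begin{proof}
By Ramsey's theorem, $G$ or $\overline G$ has an infinite clique. An infinite clique of $H_T$ consists of pairwise comparable strings, so its union is a path through $T$. Together with Lemma~\ref{universal}, this shows that if $G$ has an infinite clique, then
\[T\text{ is ill-founded}\iff G\isub H_T.\]
If $\overline G$ has one, then $T$ is ill-founded iff $\overline G\isub H_T$ iff $G\isub\overline{H_T}$. Now compose $T\mapsto H_T$ or $T\mapsto\overline{H_T}$ with the map $p\mapsto S_p$ of Theorem~\ref{normalform}, or with its relativization.
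\end{proof}

Theorem~\ref{main}(a) follows from Theorem~\ref{decision} and Proposition~\ref{upper}, the latter being relativized to $G$ for the boldface statement.

\begin{remark}
The reduction depends on $G$ only through the choice between $H_T$ and $\overline{H_T}$, and some dependence is unavoidable. A computable map working for all infinite $G$ at once would produce an infinite graph exactly when $T$ is ill-founded, and so ill-foundedness would be arithmetical.
\end{remark}

\section{Searching for the copy}\label{searching}

The \emph{boundary} $\partial A$ of a set $A$ of vertices consists of the vertices outside $A$ that have a neighbor in $A$.

\begin{definition}
For a graph $G$ and $n\in\nats$, let
\[b_G(n)=\sup\{|A| : A\subseteq V(G)\text{ is finite and }|\partial A|\leq n\}.\]
We call $G$ \emph{expanding} if $b_G(n)$ is finite for every $n$.
\end{definition}

For example, the one-way infinite ray is not expanding, because each of its initial segments has only one boundary vertex. The goal of this section is the next theorem.

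\begin{theorem}\label{search}
Let $G$ be an infinite graph of $\Sigma^1_1$ type. Then $\findis{G}\eqsW\CBaire$. If $G$ is expanding, then also $\finds{G}\eqsW\CBaire$.
\end{theorem}

Its proof relativizes, so the first statement gives Theorem~\ref{main}(b). By the following lemma, the second statement contains \cite[Theorem 4.6]{CP}, which treats $\finds{G}$ when $G$ has finitely many vertices of finite degree.

\subsection{Two lemmas on boundaries}

\begin{lemma}\label{dichotomy}
Let $G$ be an infinite graph and let $D$ be its set of vertices of finite degree. If $D$ is finite, then $G$ is expanding. If $D$ is infinite, then $\overline G$ is expanding.
\end{lemma}

\begin{proof}
In any graph, the elements of a finite set with finite boundary have finite degree. Hence $b_G(n)\leq|D|$ for all $n$, which proves the first claim.

Suppose $D$ is infinite. Fix $n$ and distinct $v_0,\dots,v_n\in D$, and let $A$ be a finite set with at most $n$ boundary vertices in $\overline G$. The $v_i$ have infinite degree in $\overline G$, so none of them is in $A$. One of them is not in the boundary either, and in $G$ this one is adjacent to every element of $A$. Thus $b_{\overline G}(n)\leq\max_{i\leq n}\deg_G(v_i)$.
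\end{proof}

If $K$ is a subgraph of $H_S$ for some tree $S$, we write $K_\sigma$ for the set of vertices of $K$ that extend $\sigma$.

\begin{lemma}\label{cones}
Let $G$ be expanding, let $K\cong G$ be a subgraph of $H_S$, and let $\sigma$ be a string.
\begin{enumerate}
\item[(i)] If $|K_\sigma|>b_G(|\sigma|)$, then $K_\sigma$ is infinite.
\item[(ii)] If $K_\sigma$ is infinite, then so is $K_{\sigma i}$ for some $i$, and $\sigma$ is a prefix of a path through $S$.
\end{enumerate}
\end{lemma}

\begin{proof}
We take boundaries in $K$, noting that $b_K=b_G$. Adjacent vertices are comparable, so for every string $\tau$ the set $\partial K_\tau$ consists of proper prefixes of $\tau$. In particular $|\partial K_\sigma|\leq|\sigma|$, which gives (i).

For (ii), suppose every $K_{\sigma i}$ is finite. For each $m$, the finite set $\bigcup_{i<m}K_{\sigma i}$ has only prefixes of $\sigma$ in its boundary, so it has at most $b_G(|\sigma|+1)$ elements. Then $|K_\sigma|\leq b_G(|\sigma|+1)+1$, a contradiction. So some $K_{\sigma i}$ is infinite. Iterating, we obtain $z\in\Baire$ extending $\sigma$ such that every $K_{z[m]}$ is nonempty. As $S$ is closed under prefixes, $z\in[S]$.
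\end{proof}

\subsection{Computing a path from a copy}

By Lemma~\ref{cones}, we can pass from a node of length $n$ with infinitely many extensions in $K$ to one of length $n+1$, provided we know a number at least $b_G(n+1)$. We arrange for the last entry of the current node to be such a number.

\begin{proposition}\label{decoding}
Let $G$ be an infinite expanding graph of $\Sigma^1_1$ type. There are a computable map $T\mapsto S$ on trees and a computable $\Psi$ such that, whenever $T$ is ill-founded, $S$ is ill-founded and $\Psi$ maps every enumeration of the vertices of a subgraph $K\cong G$ of $H_S$ to a path through $T$.
\end{proposition}

\begin{proof}
Let $P(T,\pair{x,c})$ say that $x\in[T]$ and $c(n)\geq b_G(n+2)$ for all $n$. This relation is $\Sigma^1_1$. Indeed, its second clause says that there is a name of a copy of $G$ in which, for all $n$, every finite set with at most $n+2$ boundary vertices has at most $c(n)$ elements, and the latter condition is arithmetical in the name and $c$.

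Let $S=S_T$ be given by Theorem~\ref{normalform}. If $T$ is ill-founded then so is $S$, because $b_G$ takes finite values. Every $z\in[S]$ has the form $\pair{\pair{x,c},w}$ with $P(T,\pair{x,c})$. So a path through $T$ can be read off $z$, and
\begin{equation}\label{dominate}
z(n)\geq b_G(n+2)\quad\text{for all }z\in[S]\text{ and }n\in\nats.
\end{equation}

It remains to compute some $z\in[S]$ from an enumeration of $V(K)$. Let $\sigma_0$ be the empty string and let $k_0=b_G(1)$, a single number that we build into the program. Given $\sigma_n$ and $k_n$:
\begin{quote}
wait until, for some $i$, more than $k_n$ distinct elements of $K_{\sigma_n i}$ have appeared; then put $\sigma_{n+1}=\sigma_n i$ and $k_{n+1}=i$.
\end{quote}
We check by induction that $K_{\sigma_n}$ is infinite and $k_n\geq b_G(n+1)$. This holds for $n=0$. If it holds for $n$, then the wait ends by Lemma~\ref{cones}(ii), and $K_{\sigma_{n+1}}$ is infinite by Lemma~\ref{cones}(i). By Lemma~\ref{cones}(ii) again, $\sigma_{n+1}$ is a prefix of a path through $S$, so its last entry $k_{n+1}$ is at least $b_G(n+2)$ by \eqref{dominate}. This completes the induction. Every $\sigma_n$ lies in $S$, so $z=\bigcup_n\sigma_n$ is a path through $S$.
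\end{proof}

\begin{proof}[Proof of Theorem~\ref{search}]
The reductions to $\CBaire$ are in Proposition~\ref{upper}. For the converse, let $T$ be an ill-founded tree.

If $G$ is expanding, take $S$ and $\Psi$ from Proposition~\ref{decoding}. By Lemma~\ref{universal}, $H_S$ is an instance of both $\findis{G}$ and $\finds{G}$, and $\Psi$ computes a path through $T$ from any solution.

Otherwise $\overline G$ is expanding by Lemma~\ref{dichotomy}, and we take $S$ and $\Psi$ for $\overline G$. By Lemma~\ref{universal}, $\overline{H_S}$ is an instance of $\findis{G}$. The vertices of any solution induce a copy of $\overline G$ in $H_S$, so $\Psi$ again computes a path through $T$.

We supply the instance by a $\Gr$-name and use only an enumeration of the vertices of the solution. Hence the reductions are strong, and they work for all four versions.
\end{proof}

\subsection{When the oracle is needed}

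The hypothesis of Theorem~\ref{search} cannot be weakened.

\begin{proposition}\label{sharp}
If $G$ is infinite and $\findis{G}\leW\CBaire$, then $G$ is of $\Sigma^1_1$ type.
\end{proposition}

\begin{proof}
By Lemma~\ref{universal}, $H_{\baire}$ is a computable instance of $\findis{G}$. Applying the reduction to it, we get a computable ill-founded tree $S$ and a computable $\Theta$ that maps every $z\in[S]$ to a name of a copy of $G$. A graph is then a copy of $G$ iff, for some $z\in[S]$, it is isomorphic to the graph named by $\Theta(z)$. This condition is $\Sigma^1_1$.
\end{proof}

\section{Conclusions and open problems}

For an infinite graph $G$, Theorem~\ref{search} and Proposition~\ref{sharp} show that $\findis{G}$ and $\CBaire$ are Weihrauch equivalent exactly when $G$ is of $\Sigma^1_1$ type. There are only countably many $\Sigma^1_1$ sets, so the oracle in the first sentence of Theorem~\ref{main}(b) cannot be dropped in general.

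This obstruction concerns only the reduction to $\CBaire$. In the other direction, suppose that $G$ or $\overline G$ has just $N<\infty$ vertices of finite degree. Then the search in Proposition~\ref{decoding}, run for that graph with $S=T$ and $k_n=N$ for all $n$, shows $\CBaire\lesW\findis{G}$, however complicated $G$ may be. We do not know whether this extends to the remaining graphs.

\begin{open}
Does $\CBaire\leW\findis{G}$ hold, with no oracle, for every infinite graph $G$?
\end{open}

\end{document}
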